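\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{notation}{Notation}
\newtheorem{definition}[notation]{Definition}
\newtheorem{lemma}[notation]{Lemma}
\newtheorem{corollary}[notation]{Corollary}
\newtheorem{example}[notation]{Example}
\newtheorem{remark}[notation]{Remark}
\DeclareMathOperator{\rem}{rem}

\begin{document}

\title{Maximum gap in cyclotomic polynomials: the range $p<m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximum gap $g$ of a polynomial is the largest difference between two consecutive exponents. Let $m=p_1\cdots p_k$, where $p_1<\cdots<p_k<p$ are odd primes. In 2019, it was proved that $g(\Phi_{mp})=\varphi(m)$ when $p>m$. In 2026, it was proved that $g(\Phi_{mp})<\varphi(m)$ when $p<m$. We give a formula for $g(\Phi_{mp})$ in terms of the first $m/p$ coefficients of $\Phi_m$. For every $m$ and $p$, its error is at most $3k^2m/p_1$. For large gaps the formula is exact, unless $p$ lies in certain rare residue classes. We also show that, for almost all indices, $g(\Phi_{mp})$ is either asymptotic to $\varphi(m)$ or of smaller order, and we determine which case occurs.
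\end{abstract}

\section{Introduction}

The cyclotomic polynomial $\Phi_n$ is the minimal polynomial over $\mathbb{Q}$ of a primitive $n$-th root of unity. Its coefficients have been studied from several directions, among them height, jumps and gaps; see the survey~\cite{Sanna}. This paper concerns the maximum gap $g(\Phi_n)$, the largest difference between two consecutive exponents that occur in $\Phi_n$. Standard identities reduce its study to odd square-free $n$. Hence, throughout the paper,
\[
n=mp,\qquad m=p_1\cdots p_k,\qquad p_1<\cdots<p_k<p\ \text{ odd primes},\qquad k\ge1 .
\]
We write $\psi(m)=m-\varphi(m)$ for the degree of $\Psi_m=(x^m-1)/\Phi_m$.

In 2012, Hong, Lee, Lee and Park~\cite{HLLP} showed that $g(\Phi_{p_1p})=p_1-1$. The gaps in this binary case were studied further in~\cite{CCLMS,CC,Bachman}. In 2017, Ambrosino, Hong and Lee~\cite{AHL} gave lower bounds for arbitrary $k$ and conjectured that $g(\Phi_{mp})=\varphi(m)$ exactly when $p>m$. In 2019, Al-Kateeb, Ambrosino, Hong and Lee~\cite{AAHL} proved the equality for $p>m$. In 2026, Zheng~\cite{Zheng} located all the maximum gaps for $p>m$, and completed the conjecture by proving $g(\Phi_{mp})<\varphi(m)$ for $p<m$. For $p<m$ and arbitrary $k$, we know of no better upper bound in the literature.

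In this paper, we ask for the actual size of $g(\Phi_{mp})$ when $p<m$. The answer involves the number
\[
\Gamma=g\bigl(\rem(\Phi_m(x^p),x^m)+x^m\bigr).
\]
In other words, we list the exponents of $\Phi_m(x^p)$ below $m$, append $m$, and take the largest difference between neighbors. Since $\Phi_m\equiv(1-x)^{\mu(m)}\pmod{x^{p_1}}$, we have for instance
\begin{equation}\label{range}
\Gamma=\begin{cases}
m&\text{if }p>m,\\
p&\text{if }m/p_1<p<m\text{ and }k\text{ is odd},\\
\max\{p,m-p\}&\text{if }m/p_1<p<m\text{ and }k\text{ is even}.
\end{cases}
\end{equation}
For fixed $m$, the number $\Gamma$ is a piecewise linear function of $p$. Such a shape was observed for $g(\Phi_{105p})$ in~\cite{AAHL}. The following table compares $\Gamma-\psi(m)$ with values of the maximum gap reported in~\cite{AHL}.
\[
\begin{array}{c|c|c|c|c|c}
m&p&\Gamma&\psi(m)&\Gamma-\psi(m)&g(\Phi_{mp})\\\hline
3\cdot5\cdot7&71&71&57&14&14\\
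7\cdot11\cdot13&17&491&281&210&210\\
3\cdot7\cdot11&13&65&111&-46&17
\end{array}
\]
The last two columns need not agree. Our main result says that, when $p_1$ is large, they are always close and, for large gaps, usually equal. Let $\bar p$ be an inverse of $p$ modulo $m$, and let $\|\cdot\|$ denote the distance to the nearest integer. The letter $q$ always denotes a prime.

\begin{theorem}[Main]\label{main}\
\begin{enumerate}
\item For every $m$ and $p$,
\[
\Gamma-\psi(m)\ \le\ g(\Phi_{mp})\ \le\ \Gamma-\psi(m)+3k^2\frac{m}{p_1}.
\]
\item Let $\delta=\min\{\|w\bar p/q\| : q\mid m,\ 1\le w<3k\}$. If $\delta\, g(\Phi_{mp})\ge 6k^2m/p_1$, then
\[
g(\Phi_{mp})=\Gamma-\psi(m).
\]
\item Fix $m$ and $\lambda\ge 7k/\sqrt{p_1}$. Among the primes $p$ with $g(\Phi_{mp})\ge\lambda m$, all but at most $(30/\lambda)^{2k}$ satisfy $g(\Phi_{mp})=\Gamma-\psi(m)$.
\end{enumerate}
\end{theorem}

For $p>m$ we have $\Gamma-\psi(m)=\varphi(m)$, the value found in~\cite{AAHL}. For fixed $k$, part~1 and \eqref{range} give the asymptotic size of the maximum gap as soon as $pp_1/m\to\infty$, with no exceptions. By part~1, the hypotheses of parts~2 and~3 can be checked with $\Gamma-\psi(m)$ in place of $g(\Phi_{mp})$. The number $\delta$ is rarely small (Remark~\ref{rare}), and the bound on the number of exceptions in part~3 does not grow with the primes dividing $m$.

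A typical integer has small prime factors, and then the error term above is too large. Hence we will prove more general versions of parts~1 and~2, in which the small primes are set aside (Lemmas~\ref{upper} and~\ref{exact}). They lead to the next result and to Corollary~\ref{typical}. Call a divisor of $m$ \emph{critical} if it exceeds $p$ but none of its proper divisors does. Let $\chi=1$ if every critical divisor has an even number of prime factors, and $\chi=0$ otherwise.

\begin{theorem}[All or nothing]\label{dichotomy}\
\begin{enumerate}
\item Let $p<m$ and let $D$ be the smallest divisor of $m$ exceeding $p$. Then
\[
\bigl|\,g(\Phi_{mp})-\chi\,\varphi(m)\,\bigr|\ \le\ (2^k+3k^2)\,\frac{mp}{D}.
\]
\item For all but $o(X)$ of the indices $mp\le X$, we have $g(\Phi_{mp})=(\chi+o(1))\,\varphi(m)$ as $X\to\infty$.
\end{enumerate}
\end{theorem}

These results fall short of an exact formula for every $n$. We do not know whether the exceptions allowed in Theorem~\ref{main}-3 really occur, and we do not determine the maximum gap when it is smaller than our error terms.

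The lower bounds are easy and are in the spirit of~\cite{AHL}: they exhibit a gap near the beginning of $\Phi_{mp}$. The difficulty is to exclude longer gaps further on, where many terms overlap and may cancel. Our key structural observation is that \emph{every long stretch of $\Phi_{mp}$ carries a copy of the beginning of $\Phi_m(x^p)$}, once a factor of small degree is removed and sequences of short period are subtracted (Theorem~\ref{copies}). A suitable difference operator kills those sequences and isolates a single term of the copy. Thus a gap cannot reach far beyond such a term on both sides.

The remaining sections are as follows. In Section~\ref{sec:copies} we prove the structural result. In Section~\ref{sec:gaps} we apply it to a maximum gap and prove Theorem~\ref{main}. In Section~\ref{sec:divisors} we relate $\Gamma$ to the divisors of $m$ and prove Theorem~\ref{dichotomy}.

\section{Copies}\label{sec:copies}

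In this section we write $\Phi_{mp}$ as the product of a polynomial $G$ and a power series $H$. Then we describe the coefficients of $H$ along certain residue classes (Theorem~\ref{copies}).

\begin{notation}[Factors]\label{factors}
Fix a factorization $m=st$ with $s\ge1$ and $t>1$. Let
\[
G=\frac{\Phi_s(x^t)}{\Phi_m}=\prod_{d\mid t,\ d<t}\Phi_{sd},\qquad
H=\frac{\Phi_m(x^p)}{\Phi_s(x^t)}=\frac{\Phi_s(x^{pt})}{G(x^p)\,\Phi_s(x^t)}=\sum_{j\ge0}H(j)x^j,
\]
and let $H(j)=0$ for $j<0$. Thus $\Phi_{mp}=GH$ and $\deg G=\varphi(s)\psi(t)$. Let
\[
\Gamma_s=g\Bigl(\sum_{j=0}^mH(j)x^j\Bigr),\qquad P=\sum_{q\mid t}\frac mq,\qquad S=3ksP .
\]
\end{notation}

\begin{example}\label{s=1}
Theorem~\ref{main} needs only $s=1$. In that case
\[
G=\Psi_m,\qquad H=\frac{\Phi_m(x^p)}{x^m-1},\qquad \Gamma_1=\Gamma,\qquad S\le 3k^2m/p_1 .
\]
This is the factorization used by Kaplan~\cite{Kaplan} and in~\cite{AAHL}. In general, $s$ is meant to collect the small prime factors of $m$.
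\end{example}

\begin{definition}[Split sequence]
A sequence $f:\mathbb{Z}\to\mathbb{C}$ is \emph{split} if $f=\sum_{q\mid t}f_q$, where $f_q$ has period $m/q$.
\end{definition}

A split sequence $f$ has period $m$, and $j\mapsto f(\alpha j+\beta)$ is split for all integers $\alpha,\beta$. It satisfies the linear recurrence with characteristic polynomial $\prod_{q\mid t}(x^{m/q}-1)$. Hence it is zero if it vanishes at $P$ consecutive integers. Every root $\eta$ of $G$ is simple and satisfies $\eta^{m/q}=1$ for some $q\mid t$. Hence $j\mapsto\eta^{-j}$ is split, and $\deg G\le P$.

\begin{notation}[Coefficients]
Let $\Phi_s=\sum_l\sigma_lx^l$. For $a,b\in\mathbb{Z}$, let
\[
u(a)=-\sum_{G(\eta)=0}\frac{\eta^{-a-1}}{G'(\eta)},\qquad
v(b)=-\sum_{\Phi_s(\zeta)=0}\frac{\zeta^{-b-1}}{\Phi_s'(\zeta)} .
\]
\end{notation}

By partial fractions, $1/G=\sum_{a\ge0}u(a)x^a$ and $1/\Phi_s=\sum_{b\ge0}v(b)x^b$. The sequence $u$ is split, $v$ has period $s$, both are integer valued, and $\sigma_0,u(0),v(0)\in\{\pm1\}$. Since $\Phi_m=\Phi_s(x^t)/G$,
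\begin{equation}\label{initial}
\operatorname{coeff}_a(\Phi_m)=\sigma_0u(a)\qquad\text{for }0\le a<t .
\end{equation}

\begin{lemma}[Coefficients of $H$]\label{coeff}\
\begin{enumerate}
\item For all integers $a,b$,
\[
H(ap+bt)=\sum_{\substack{l\ge0,\ i\in\mathbb{Z}\\ a+it\ge0,\ (l+i)p\le b}}\sigma_l\,u(a+it)\,v\bigl(b-(l+i)p\bigr).
\]
\item Let $j<pt$. If $j=ap+bt$ with $a,b\ge0$, then $H(j)=\sigma_0u(a)v(b)$. If $j$ has no such representation, then $H(j)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Notation~\ref{factors}, $H(j)$ is the sum of $\sigma_lu(a')v(b')$ over $l,a',b'\ge0$ with $lpt+a'p+b't=j$. Since $p$ and $t$ are coprime, the integer solutions for $j=ap+bt$ are $a'=a+it$, $b'=b-(l+i)p$. If $j<pt$, there is at most one non-negative solution, and it has $l=0$.
\end{proof}

The range of the above sum has two boundaries, one depending on $a$ and one on $b$. The next lemma provides a class of $b$ modulo $s$ in which only the first boundary matters.

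\begin{lemma}[Choice of a class]\label{class}
Let $1\le c<\varphi(s)$. There is an integer $b_0$ such that
\[
v(b_0-cp)=0\qquad\text{and}\qquad \sum_{0\le l<c}\sigma_l\,v(b_0-lp)\ne0 .
\]
\end{lemma}

\begin{proof}
Let $\tau(x)=\sum_{0\le l<c}\sigma_lx^{c-l}$, which has degree $c$, and let
\[
z(\beta)=\sum_{0\le l<c}\sigma_l\,v\bigl(\beta+(c-l)p\bigr)=-\sum_{\Phi_s(\zeta)=0}\frac{\zeta^{-\beta-1}}{\Phi_s'(\zeta)}\,\tau(\zeta^{-p}).
\]
By Lagrange interpolation, $\sum_\zeta\zeta^r/\Phi_s'(\zeta)=0$ for $0\le r\le\varphi(s)-2$. Hence $v(\beta)=0$ for $-\varphi(s)<\beta<0$. It suffices to find such a $\beta$ with $z(\beta)\neq0$ and to take $b_0=\beta+cp$.

Suppose that there is none, and let $\kappa=z(0)/v(0)\in\mathbb{Z}$. Then $z-\kappa v$ vanishes at $\varphi(s)$ consecutive integers. By Vandermonde's determinant, $\tau(\zeta^{-p})=\kappa$ for every root $\zeta$ of $\Phi_s$. Thus the primitive $s$-th root of unity $\zeta^{-p}$ is a root of $\tau-\kappa\in\mathbb{Z}[x]$, which has degree $c$ with $1\le c<\varphi(s)$. Contradiction.
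\end{proof}

\begin{theorem}[Copies]\label{copies}
Let $0\le c<\varphi(s)$. There are an integer $j_c$, a number $\kappa_c\ne0$ and a split sequence $E_c$ such that, whenever
\[
|j-cpt|<\tfrac23pt,\qquad |a|\le\tfrac13t,\qquad j\equiv j_c+ap\pmod m,
\]
we have
\[
H(j)-E_c(j)=\begin{cases}0&\text{if }a<0,\\ \kappa_c\,u(a)&\text{if }0\le ap\le j.\end{cases}
\]
We can take $j_0=0$ and $E_0=0$. For $c\ge1$, the condition $ap\le j$ holds automatically.
\end{theorem}

\begin{proof}
Let $b_0=0$ if $c=0$, and let $b_0$ be as in Lemma~\ref{class} otherwise. Put $j_c=b_0t$. Then $j=ap+bt$ for an integer $b$ with
\[
b\equiv b_0\pmod s,\qquad |b-cp|\le\frac{|j-cpt|+|a|p}{t}<p .
\]
We apply Lemma~\ref{coeff}-1. Since $|a|<t$, the condition $a+it\ge0$ means $i\ge1$ if $a<0$, and $i\ge0$ if $a\ge0$.
\begin{enumerate}
\item Let $c=0$. Since $b<p$, the only possible term is $l=i=0$. It occurs exactly when $a\ge0$ and $b\ge0$. The claim follows with $\kappa_0=\sigma_0v(0)$.
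\item Let $c\ge1$. Then $j>pt/3\ge ap$. The condition $(l+i)p\le b$ holds for $l+i<c$ and fails for $l+i>c$. The terms with $l+i=c$ vanish, since $v(b-cp)=0$. The claim follows with
\begin{align*}
\kappa_c&=\sum_{0\le l<c}\sigma_l\,v(b_0-lp)&&\text{from the terms with }i=0,\\
E_c(j)&=\sum_{\substack{l\ge0,\ i\ge1\\ l+i<c}}\sigma_l\,v\bigl(b_0-(l+i)p\bigr)\,u\bigl(\bar p(j-j_c)+it\bigr)&&\text{from the terms with }i\ge1 .
\end{align*}
Here $\kappa_c\neq0$ by Lemma~\ref{class}, and $E_c$ is split because $u$ is split.\qedhere
\end{enumerate}
\end{proof}

\section{Gaps}\label{sec:gaps}

In this section we prove Theorem~\ref{main}. We abbreviate $g(\Phi_{mp})$ to $g$. We first show that $H$ agrees with a split sequence along a maximum gap, and then compare this with Theorem~\ref{copies}. The upper bound in the first lemma, and its proof, are taken from Zheng~\cite[Proposition~2.1]{Zheng}.

\begin{lemma}[First bounds]\label{first}
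$\Gamma_s-\deg G\le g\le\varphi(m)$.
\end{lemma}

\begin{proof}
Let $j<j'$ be consecutive exponents of $H$ with $j'-j>\deg G$. Then $j+\deg G$ and $j'$ are consecutive exponents of $GH=\Phi_{mp}$. This gives the lower bound.

Let $e<e'$ be consecutive exponents of $\Phi_{mp}$ with $e'-e>\varphi(m)$. Then
\[
\rem(\Phi_{mp},x^{e'})\,\Phi_m=\rem(\Phi_m(x^p),x^{e'})=A(x^p),
\]
where $A\in\mathbb{Z}[x]$ is non-zero and $\deg A<\varphi(m)$. Hence $A$ vanishes at a primitive $m$-th root of unity. Contradiction.
\end{proof}

\begin{notation}[Window]
Since $\Phi_{mp}$ is palindromic, it has consecutive exponents $e<e'$ with $e'-e=g$ and $e+e'\le\varphi(mp)$. Fix them, and let
\[
W=\{j\in\mathbb{Z}: e-\deg G<j<e'\},\qquad N=\frac{e+e'}2 .
\]
Fix an integer $c$ with $|N-cpt|\le pt/2$.
\end{notation}

\begin{lemma}[Properties of the window]\label{window}\
\begin{enumerate}
\item We have $|W|=g+\deg G-1\ge g$, and $|j-N|<m$ for $j\in W$.
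\item We have $0\le c<\varphi(s)$. If $p>6s$, then $|j-cpt|<\frac23pt$ for $j\in W$.
\item There is a split sequence $h$ with $h=H$ on $W$.
\item If $H=0$ on $W$, $e'\le pt$ and $p>s$, then $g=\Gamma_s-\deg G$.
\end{enumerate}
\end{lemma}

\begin{proof}\
\begin{enumerate}
\item This follows from $\deg G\ge1$ and $g+\deg G\le\varphi(m)+\deg G=\varphi(s)t\le m$.
\item Since $0<N<\varphi(s)pt/2$, we have $0\le c<(\varphi(s)+1)/2\le\varphi(s)$. If $p>6s$, then $m<pt/6$, and we use the first claim.
\item Write $G=\sum_lG_lx^l$. Then $\sum_lG_lH(j-l)=0$ for $e<j<e'$. Choose a linear combination $h$ of the sequences $\eta^{-j}$, where $G(\eta)=0$, that agrees with $H$ at the first $\deg G$ points of $W$. It satisfies the same recurrence and $G_0\ne0$. Hence it agrees with $H$ on all of $W$.
\item Since $H(0)\ne0$ and $e'-1\ge0$, we have $W\subset[1,pt)$. By Lemma~\ref{coeff}-2 and the periodicity of $v$, if $H(j)\ne0$ and $j+m<pt$ then $H(j+m)=H(j)$. In particular $H(m)\neq0$, and $W$ misses the set
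\[
\{j+lm : 0\le j<m,\ H(j)\ne0,\ l\ge0\}.
\]
This set contains $0$, and its consecutive elements differ by at most $\Gamma_s$. Hence $|W|\le\Gamma_s-1$, that is, $g\le\Gamma_s-\deg G$. Lemma~\ref{first} gives equality.\qedhere
\end{enumerate}
\end{proof}

Next we build the difference operator. Its steps must be short, and each must lower the index $a$ of Theorem~\ref{copies} by a small amount.

\begin{notation}[Steps]\label{steps}
Let $0<\varepsilon<1$, and suppose that $q\ge k/\varepsilon$ for all $q\mid t$. By Dirichlet's approximation theorem, for each $q\mid t$ there is an integer $w_q$ with $1\le w_q<k/\varepsilon$ and $\|w_q\bar p/q\|\le\varepsilon/k$. Note that $q\nmid w_q$. Let
\[
d_q=m\,\|w_q\bar p/q\|,\qquad r_q=\pm\, w_q\,m/q,
\]
with the sign chosen so that $r_q\equiv-d_q\,p\pmod m$. We call the $r_q$ the \emph{$\varepsilon$-steps}. Let $\Delta_qf(j)=f(j)-f(j+r_q)$. For a set $J$ of primes dividing $t$, let
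\[
r_J=\sum_{q\in J}r_q,\qquad d_J=\sum_{q\in J}d_q,\qquad \Delta_J=\prod_{q\in J}\Delta_q .
\]
\end{notation}

The operator $\Delta_q$ kills every sequence of period $m/q$. Hence
\begin{equation}\label{cube}
\Bigl(\prod_{q\mid t}\Delta_q\Bigr)f(j)=\sum_J(-1)^{|J|}f(j+r_J)=0\qquad\text{for every split }f .
\end{equation}
Such identities are familiar from the theory of vanishing sums of roots of unity. When $q\ge3ks$ for all $q\mid t$, we may take $\varepsilon=1/(3s)$, and then
\begin{equation}\label{sizes}
d_q\ge\frac mq>\frac mp,\qquad \sum_{q\mid t}d_q\le\frac t3,\qquad \sum_{q\mid t}|r_q|\le S-P .
\end{equation}

\begin{lemma}[Upper bound]\label{upper}
For every factorization $m=st$ with $t>1$, we have $g\le\Gamma+S-P$.
\end{lemma}

\begin{proof}
If $k=1$, then $\Gamma=m$. If $q<3ks$ for some $q\mid t$, then $S-P\ge m$. In both cases Lemma~\ref{first} suffices. Hence assume that $k\ge2$ and $q\ge3ks$ for all $q\mid t$. Then $p>6s$, so Theorem~\ref{copies} applies on $W$. Use the $1/(3s)$-steps, and suppose that $g>\Gamma+S-P$.
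\begin{enumerate}
\item The integers $j$ such that $e<j+r_J<e'$ for all $J$ form an interval. By \eqref{sizes}, it has $g-1-\sum_q|r_q|\ge\Gamma$ elements.
\item Since $m/p<t/6$, it follows from \eqref{initial} that consecutive elements of the set
\[
\{j_c+ap+lm: 0\le ap<m,\ u(a)\ne0,\ l\in\mathbb{Z}\}
\]
differ by at most $\Gamma$. Hence the interval contains an element $j=j_c+ap+lm$ of this set. If $c=0$, then $j>0$ forces $l\ge0$. Thus $ap\le j$ in every case.
\item Let $f=h-E_c$, which is split. By Theorem~\ref{copies}, $f(j)=\kappa_cu(a)\ne0$.
\item Let $J\ne\emptyset$. Then $j+r_J\equiv j_c+(a-d_J)p\pmod m$, and $-t/3\le a-d_J<0$ by \eqref{sizes}. By Theorem~\ref{copies}, $f(j+r_J)=0$.
\end{enumerate}
The last two steps contradict \eqref{cube}.
\end{proof}

To obtain the exact value, we apply \eqref{cube} repeatedly. The gain in each round is measured by
\[
\delta_s=\min\{\|w\bar p/q\| : q\mid t,\ 1\le w<3ks\}.
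\]

\begin{lemma}[Vanishing]\label{vanish}
Suppose that $\delta_s>0$. Let $f$ be split, let $j^*\in\mathbb{Z}$, and let $V$ be an interval of at least $2S/\delta_s$ integers. Suppose that $f(j)=0$ whenever $j\in V$ and $j\equiv j^*+ap\pmod m$ with $-t/3\le a<0$. Then $f=0$.
\end{lemma}

\begin{proof}
Since $\delta_s>0$, we have $q\ge3ks$ for all $q\mid t$. Use the $1/(3s)$-steps and let $d=\min_qd_q$, so that $\delta_sm\le d\le t/3$. Define intervals
\[
V_0=V,\qquad V_{i+1}=\{j: j+r_J\in V_i\text{ for all }J\}.
\]
Then $V_{i+1}\subset V_i$ and $|V_i|\ge|V|-iS$.

We claim that $f(j)=0$ whenever $j\in V_i$ and $j\equiv j^*+ap\pmod m$ with $-t/3\le a<id$. This holds for $i=0$. Assume it for $i$. It suffices to treat $j\in V_{i+1}$ with $id\le a<(i+1)d$. For $J\neq\emptyset$ we have $-t/3\le a-d_J<id$, so $f(j+r_J)=0$. By \eqref{cube}, $f(j)=0$.

Take $i=\lfloor m/d\rfloor\le1/\delta_s$. The range $-d\le a<id$ covers all residues modulo $m$. Hence $f$ vanishes on $V_i$. Since $|V_i|\ge S/\delta_s\ge P$, we have $f=0$.
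\end{proof}

\begin{lemma}[Exact value]\label{exact}
If $\delta_s\,g\ge2S$, then $g=\Gamma_s-\varphi(s)\psi(t)$.
\end{lemma}

\begin{proof}
Since $\delta_s\le1/2$ and $g<m$, we have $S<m/4$. Hence $q>12ks$ for all $q\mid t$, and so $p>6s$. Also $|W|\ge2S/\delta_s$. By Theorem~\ref{copies}, Lemma~\ref{vanish} applies to $f=h-E_c$ with $V=W$ and $j^*=j_c$. Thus $h=E_c$.

Suppose that $c\ge1$. By Theorem~\ref{copies} again, the split sequence $u(\bar p(j-j_c))$ vanishes whenever $j\in W$ and $j\equiv j_c+ap\pmod m$ with $0\le a\le t/3$. Lemma~\ref{vanish} with $j^*=j_c+\lfloor t/3\rfloor p$ gives $u=0$, which is false.

Hence $c=0$. Thus $h=E_0=0$ and $e'\le pt$, and Lemma~\ref{window}-4 applies.
\end{proof}

\begin{remark}\label{rare}
Suppose that $q\ge3ks$ for all $q\mid t$, and let $\rho>0$. For given $q$ and $w<3ks$, the inequality $\|w\bar p/q\|<\rho$ confines $p$ to at most $2\rho q$ classes modulo $q$. Hence $\delta_s<\rho$ for a proportion of at most $9k^2s\rho$ of the reduced classes $p$ modulo $m$.
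\end{remark}

Lemma~\ref{exact} needs a condition on $p$ modulo \emph{every} prime $q$. For longer gaps, a condition modulo \emph{one} prime is enough.

\begin{lemma}[Exceptions]\label{exceptions}
Let $\varepsilon\ge k/\sqrt{p_1}$. Suppose that $g\ge7\varepsilon m$ and $g\ne\Gamma-\psi(m)$. Then for every $q\mid m$ there are integers $y_1,y_2$ with
\[
y_1\equiv p\,y_2\pmod q,\qquad 0<|y_1|<3/\varepsilon,\qquad 0<y_2<3/\varepsilon .
\]
\end{lemma}

\begin{proof}
Take $s=1$. Since $g<m$, we have $\varepsilon<1/7$, and so $p>q\ge k^2/\varepsilon^2>7k/\varepsilon$ for all $q\mid m$. Use the $\varepsilon$-steps. They satisfy $\sum_q|r_q|\le\varepsilon m$ and $\sum_qd_q\le\varepsilon m$. Let
\[
U(j)=u(\bar pj),\qquad \theta=\frac N{pm}<\frac12,\qquad \pi(j)=\Bigl(\frac jm,\frac{\bar pj}m\Bigr)\in(\mathbb{R}/\mathbb{Z})^2 .
\]
An $\alpha\times\beta$ \emph{box} is a product of two open arcs of lengths $\alpha$ and $\beta$. A sequence $f$ of period $m$ \emph{vanishes on} a box if $f(j)=0$ whenever $\pi(j)$ lies in the box. We will use two facts about such sequences.
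\begin{itemize}
\item[(a)] If $f$ vanishes on an $\alpha\times\beta$ box, where $\alpha,\beta>\varepsilon$, then $\Delta_Jf$ vanishes on an $(\alpha-\varepsilon)\times(\beta-\varepsilon)$ box. This is because $\pi(r_q)=(r_q/m,-d_q/m)$.
\item[(b)] If $\Delta_qf=0$, then $f$ has period $\gcd(r_q,m)=m/q$.
\end{itemize}
We divide the proof into four claims.
\begin{enumerate}
\item \emph{$h$ vanishes on a $7\varepsilon\times(1-\theta-\varepsilon)$ box. If $\theta>\varepsilon$, then $h-U$ vanishes on a $7\varepsilon\times(\theta-\varepsilon)$ box.}

Let $e<j<e'$ and $a=\rem(\bar pj,m)$. Since $\sigma_0=-1$ and $v=-1$, Lemma~\ref{coeff}-2 gives $h(j)=U(j)$ if $ap\le j$, and $h(j)=0$ otherwise. Moreover $|j/(pm)-\theta|<1/p<\varepsilon$ by Lemma~\ref{window}-1. Hence $h(j)=0$ if $\theta+\varepsilon<a/m<1$, and $h(j)=U(j)$ if $0<a/m<\theta-\varepsilon$.

\item \emph{$\theta>3\varepsilon$.}

Suppose not. By (a), every $\Delta_Jh$ vanishes on a $6\varepsilon\times(1-5\varepsilon)$ box. Fix $j$ and $q$, and consider the points $\pi(j+lm/q)$ for $0\le l<q$. Each coordinate runs through $q$ equally spaced values. Hence at least $6\varepsilon q-1$ of the points have their first coordinate in the first arc, and at most $5\varepsilon q+1$ have their second coordinate outside the second arc. Since $\varepsilon q>2$, one of the points lies in the box.

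By (b), it follows that $\Delta_q\Delta_Jh=0$ implies $\Delta_Jh=0$. Starting from \eqref{cube} and removing one prime at a time, we get $h=0$. Then $g=\Gamma-\psi(m)$ by Lemma~\ref{window}-4. Contradiction.

\item \emph{Fix $q\mid m$. Some open square of side $\varepsilon q$ misses the lattice $L=\{(y_1,y_2)\in\mathbb{Z}^2: y_1\equiv py_2 \pmod q\}$.}

Let $J$ be the set of the other primes dividing $m$. The sequence $U$ is a combination of the linearly independent sequences $\eta^{-\bar pj}$, where $\Psi_m(\eta)=0$, with all coefficients non-zero. Take $\eta$ of order $m/q$. For $q'\in J$, the operator $\Delta_{q'}$ multiplies its term by $1-\eta^{-\bar pr_{q'}}$, which is non-zero since $q'\nmid \bar pr_{q'}$. Hence $\Delta_JU\ne0$.

Thus one of $\Delta_Jh$ and $\Delta_J(h-U)$ is non-zero at some $j$. It has period $m/q$ by \eqref{cube} and (b). It vanishes on an $\varepsilon\times\varepsilon$ box by (a) and the first two claims. This box misses $\pi(j+(m/q)\mathbb{Z})$, which is a translate of $L/q$ modulo $\mathbb{Z}^2$.

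\item \emph{$L$ contains a vector of the required form.}

The lattice $L$ has determinant $q$, so it has a reduced basis $b_1,b_2$ with $|b_1|\le|b_2|$ and $|b_1||b_2|\le2q/\sqrt3$. Every point of the plane is within $|b_2|$ of $L$. Hence $|b_2|\ge\varepsilon q/2$ by the third claim, and $|b_1|<3/\varepsilon<q$. If one coordinate of $b_1$ were zero, the other would be a non-zero multiple of $q$. Hence $b_1$ or $-b_1$ has the required form.\qedhere
\end{enumerate}
\end{proof}

We now put the lemmas together.

\begin{proof}[Proof of Main Result (Theorem~\ref{main})]
Take $s=1$ and recall Example~\ref{s=1}.
\begin{enumerate}
\item This follows from Lemmas~\ref{first} and~\ref{upper}, since $\psi(m)=\deg G\le P$.
\item This follows from Lemma~\ref{exact}, since $\delta=\delta_1$.
\item Suppose that $g\ge\lambda m$ and $g\ne\Gamma-\psi(m)$. Then $p<m$ by \eqref{range} and Lemma~\ref{first}. Apply Lemma~\ref{exceptions} with $\varepsilon=\lambda/7$. Since $3/\varepsilon<q$, it leaves at most $18/\varepsilon^2\le(30/\lambda)^2$ possibilities for $p$ modulo each $q\mid m$. These $k$ residues determine $p$.\qedhere
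\end{enumerate}
\end{proof}

\begin{remark}
The error term in Theorem~\ref{main}-1 cannot be replaced by $o(m/p_1)$. Let $k=3$, let $p_1$ be large, and take $p_3<1.1p_1$ and $m/p_1<p<1.1m/p_1$. Then $\Gamma=p$ and $\psi(m)>2.1m/p_1$. Hence $\Gamma-\psi(m)<-m/p_1$.
\end{remark}

\section{Divisors}\label{sec:divisors}

In this section we prove Theorem~\ref{dichotomy}. We first estimate $\Gamma$, and then find a factorization $m=st$ for which $S$ is small.

\begin{notation}[Truncated product]
For $p<m$, let
\[
R=\prod_{d\mid m,\ d>p}(1-x^{m/d})^{\mu(d)},\qquad B=\sum_{d\mid m,\ d>p}\frac md\ \le\ \frac{2^km}{D}.
\]
\end{notation}

By the M\"obius product for $\Phi_m$, the series $R$ and $\Phi_m$ have the same coefficients in all degrees below $m/p$. Truncated products that are polynomials were used for lower bounds in~\cite{AHL}. The pairing in the next proof is the usual one from the combinatorial sieve.

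\begin{lemma}[Size of $\Gamma$]\label{size}
Let $p<m$. If $\chi=1$, then $\Gamma\ge m-pB$. If $\chi=0$, then $\Gamma\le pB$.
\end{lemma}

\begin{proof}
For $f\mid m$, the exponent of $\Phi_{m/f}$ in $R$ is $\nu(f)=\sum_{d\mid f,\ d>p}\mu(d)$. Note that $\nu(1)=0$.
\begin{enumerate}
\item Let $\chi=1$. Let $q$ be the smallest prime factor of $f>1$, and pair each $d\mid f/q$ with $dq$. The terms of $\nu(f)$ cancel, except for the terms $\mu(dq)$ with $d<p<dq$. Each such $dq$ is critical, because $d$ is its largest proper divisor. Hence $\nu(f)\ge0$. Thus $R$ is a polynomial of degree at most $B$, and $\Gamma\ge m-pB$.
\item Let $\chi=0$. A critical $f$ with $\mu(f)=-1$ has $\nu(f)=-1$, so $R$ is not a polynomial. Write $R=R_1/R_2$ with polynomials of degree at most $B$. Suppose that $R\equiv A\pmod{x^{a+B+1}}$ for a polynomial $A$ of degree $a\ge0$. Then $R_1-AR_2$ has degree at most $a+B$ and is divisible by $x^{a+B+1}$, so $R=A$, which is false. Hence every exponent of $R$ is followed by another within distance $B$, and $\Gamma\le pB$.\qedhere
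\end{enumerate}
\end{proof}

The next lemma is a case of Tenenbaum's formula~\cite{Tenenbaum} for the largest ratio of consecutive divisors. We include a proof.

\begin{lemma}[Choice of $s$]\label{choice}
Let $p<m$. There is a factorization $m=st$ with $t>1$ and $S\le3k^2mp/D$.
\end{lemma}

\begin{proof}
Let $m_i=p_1\cdots p_i$ and $T=\max_{1\le i\le k}p_i/m_{i-1}$. We claim that $m_i$ has a divisor in $(z,Tz]$ whenever $1/T\le z<m_i$. This is clear for $i=0$. Assume it for $i-1$. If $z<m_{i-1}$, we are done. Otherwise $1/T\le z/p_i<m_{i-1}$, so $m_{i-1}$ has a divisor $d\in(z/p_i,Tz/p_i]$, and we take $dp_i$.

Taking $i=k$ and $z=p$ gives $D\le Tp$. Let $s=m_{i-1}$ for an index $i$ at which $T$ is attained. Then $S\le3k^2sm/p_i=3k^2m/T\le 3k^2mp/D$.
\end{proof}

We also need the following consequence of Ford~\cite[Theorem~1(v)]{Ford}. If $Y>10^5$, $100\le y\le\sqrt Y$ and $2y\le z\le y^2$, then the number of positive integers up to $Y$ with a divisor in $(y,z]$ is
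\begin{equation}\label{ford}
O\Bigl(Y\Bigl(\frac{\log(z/y)}{\log y}\Bigr)^{0.08}\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]\
\begin{enumerate}
\item If $\chi=1$, then Lemma~\ref{first} with $s=1$ and Lemma~\ref{size} give $\varphi(m)-pB\le g\le\varphi(m)$. If $\chi=0$, then Lemmas~\ref{upper}, \ref{size} and~\ref{choice} give $g\le pB+3k^2mp/D$. It remains to recall that $B\le2^km/D$.

\item If $p>m$, then $\chi=1$ and $g=\varphi(m)$. Hence let $p<m$, so that $p<\sqrt X$. By the Hardy--Ramanujan theorem, we may assume that $k\le2\log\log X$. Put $Z=\exp\sqrt{\log X}$. Since $m/\varphi(m)\le k+1$, the first part gives the claim when $D>pZ$. It remains to show that only $o(X)$ indices have $D\le pZ$.

Fix a small $\rho>0$. We discard the indices with $mp\le X/Z$, those with $p\le X^\rho$, and those with $X^{1/2-\rho}<p<X^{1/2}$. By the standard bound for smooth numbers and Mertens' theorem, there are $O(\rho X)$ of these for large $X$.

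For each remaining $p$, put $Y=X/p$, so that $Y/Z<m\le Y$. If $D\le pZ$, then
\[
D\in(p,pZ],\qquad m/D\in\bigl(Y/(pZ^2),\,Y/p\bigr].
\]
Hence $m$ has a divisor in $(y,yZ^2]$, where $y=\min\{p,Y/(pZ^2)\}$. For large $X$ we have $X^\rho\le y\le\sqrt Y$. By \eqref{ford}, there are $o(X/p)$ such $m$, uniformly in $p$. The sum of $1/p$ over the remaining primes is bounded in terms of $\rho$. Hence the total is $O(\rho X)+o(X)$, and we let $\rho\to0$.\qedhere
\end{enumerate}
\end{proof}

Finally, for almost all indices the quantity $\delta_s$ can be removed from Lemma~\ref{exact}, whatever the value of $\chi$.

\begin{corollary}[Exact value for typical indices]\label{typical}
For all but $o(X)$ of the indices $mp\le X$, the following holds for every factorization $m=st$ with $t>1$. If $q_0$ is the smallest prime factor of $t$, then
\[
g(\Phi_{mp})=\Gamma_s-\varphi(s)\psi(t)\qquad\text{or}\qquad g(\Phi_{mp})<\frac{s^2m}{q_0}(\log X)^5 .
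\]
\end{corollary}

\begin{proof}
We may assume that $X$ is large and $k\le2\log\log X$. If $q_0<3ks$, the second alternative follows from $g<m$. Hence we consider only the factorizations with $q_0\ge3ks$.

Fix $m$ and $s$, and let $\rho=1/(s(\log X)^4)$. Each class modulo $q$ has at most $X/(mq)$ members in $(q,X/m]$. By Remark~\ref{rare}, at most $6k^2X/(m(\log X)^4)$ primes $p\le X/m$ have $\delta_s<\rho$. Summing over the at most $2^k\le(\log X)^{1.4}$ values of $s$, and then over $m\le X$, gives $o(X)$. For all other indices,
\[
\frac{2S}{\delta_s}\le 6k^2\,\frac{s^2m}{q_0}(\log X)^4\le\frac{s^2m}{q_0}(\log X)^5,
\]
and Lemma~\ref{exact} completes the proof.
\end{proof}

\end{document}
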